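\documentclass{amsart}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\geod}{\operatorname{geod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{conjecturex}[theoremx]{Conjecture}

\begin{document}

\title{Geodetic Cayley graphs of almost all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{geodetic} if any two of its vertices are joined by exactly one shortest path. Federici conjectured that complete graphs and odd cycles are the only finite geodetic Cayley graphs, and a computer search has confirmed this up to order $1024$. We prove the conjecture for all groups of order $n$, for every $n$ outside a set of density zero. The main step is to prove it for every group of order greater than $i^{40i}$ that has an abelian subgroup of index $i$. We also show that a geodetic Cayley graph of even order has odd degree.
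\end{abstract}

\maketitle

\section{Introduction}

A connected graph is \emph{geodetic} if shortest paths between its vertices are unique. Ore asked for a description of these graphs in 1962 \cite{Ore}, and Shapiro later asked which groups have a geodetic Cayley graph \cite{Shapiro}. Every finite group has one, namely the complete graph, and a cyclic group of odd order also has the cycle. The basic problem for finite groups is whether anything else occurs.

\begin{conjecturex}[Federici {\cite[Conjecture 6]{Federici}}]\label{conj}
A finite Cayley graph that is geodetic must be complete or an odd cycle.
\end{conjecturex}

A group \emph{satisfies} Conjecture~\ref{conj} if none of its Cayley graphs is a counterexample. Elder, Piggott, Stober, Thumm and Wei\ss\ \cite{EPSTW} combined structural results with a computer search to show that all groups of order at most $1024$, and all groups of even order at most $2014$, satisfy it. We pass from a finite range of orders to almost all orders.

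\begin{theoremx}\label{thm:density}
For all $n$ outside a set of density zero, every group of order $n$ satisfies Conjecture~\ref{conj}. More precisely, the number of $n\le X$ that are orders of counterexamples is
$O(X\log\log\log X/\log\log X)$.
\end{theoremx}

It is known that groups of typical order have a cyclic subgroup of very small index. That index is unbounded, so Theorem~\ref{thm:density} needs a result that covers every index with an effective bound.

\begin{theoremx}\label{thm:index}
Let $G$ be a finite group with an abelian subgroup of index $i$. If $|G|>i^{40i}$, then $G$ satisfies Conjecture~\ref{conj}.
\end{theoremx}

For example, Theorem~\ref{thm:index} applies to all groups of order $mp$ or $mp^2$ with $p>m^{40m}$ prime. By Jordan's theorem it also applies, for each $d$, to all sufficiently large finite subgroups of $\mathrm{GL}_d(\mathbb C)$. Its proof rests on two polynomial bounds in which the order of the group does not appear.

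\begin{theoremx}\label{thm:bounds}
Let $\Cay(G,\Sigma)$ be a counterexample to Conjecture~\ref{conj}, and suppose that $G$ has an abelian normal subgroup of index $i$. Then $|\Sigma|\le 256\,i^4$, and the diameter of $\Cay(G,\Sigma)$ is less than $6i^2$.
\end{theoremx}

The authors of \cite{EPSTW} single out groups of even order as a natural next target. For these groups we exclude all generating sets of even size.

\begin{theoremx}\label{thm:parity}
If $|G|$ is even and $\Cay(G,\Sigma)$ is geodetic, then $|\Sigma|$ is odd.
\end{theoremx}

We do not prove Conjecture~\ref{conj} in full. Section~\ref{sec:discussion} describes what is left.

\medskip\noindent
\textit{Article organization.}
Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:structure} concerns arbitrary geodetic graphs and proves Theorem~\ref{thm:parity}. The two halves of Theorem~\ref{thm:bounds} are proved in Sections~\ref{sec:degree} and~\ref{sec:diameter}, and the latter ends with the proof of Theorem~\ref{thm:index}. Theorem~\ref{thm:density} is deduced in Section~\ref{sec:orders}.

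\medskip\noindent
\textit{Related work.}
Conjecture~\ref{conj} for abelian groups is due to Georgakopoulos \cite[Proposition 10]{Federici}. In \cite[Section 5]{EPSTW} it is proved for groups with an abelian subgroup of index two, and for index three if the subgroup is not normal or the center is trivial. These are the closest predecessors of Theorem~\ref{thm:index}. The general bound on generating sets in \cite{EPSTW} is $|\Sigma|<1.07\sqrt{|G|}$.

Several of our tools adapt existing ideas. Lemma~\ref{lem:level} expresses the absence of what are called parallelograms in the theory of distance-regular graphs. Lemma~\ref{lem:walk} is modelled on the pentagon arguments used there to construct strongly closed subgraphs; see \cite[Section 11.1]{DKT} and \cite{PW}. Our version assumes no regularity. Lemma~\ref{lem:power} is a quantitative relative of the flat coset lemma \cite[Lemma 3.19]{EPSTW} and of the centralizer argument of Elder, Piggott and Townsend \cite[Section 5]{EPT}. The description of groups of typical order goes back to Erd\H{o}s and P\'alfy \cite{EP} and to Dietrich and Wilson \cite[Theorem 2.5]{DW}. Proposition~\ref{prop:typical} is a variant of their results, which we prove in order to obtain the bound on the index that we need.

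\section{Preliminaries}\label{sec:prelim}

\subsection{Groups and words}
All groups are finite. A generating set $\Sigma$ is closed under inversion and does not contain $1$. For words $v,w\in\Sigma^*$, we write $v=w$ for equality in the group and $v\equiv w$ for equality letter by letter. The length of $w$ is $|w|$, and negative powers of $w$ are powers of its formal inverse. A word is \emph{geodesic} if no shorter word has the same value, and $\ell(g)$ is the length of a geodesic word for $g$. When that word is unique, we call it $\geod(g)$.

Every nonempty word is a positive power of a unique word that is not itself a proper power, its \emph{primitive root}. We use two standard results.

\begin{lemma}[Lyndon--Sch\"utzenberger \cite{LS}]\label{lem:LS}
Nonempty words $v,w$ with $vw\equiv wv$ have the same primitive root.
\end{lemma}

\begin{lemma}[Chermak--Delgado, see {\cite[Theorem 1.41]{Isaacs}}]\label{lem:CD}
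A group with an abelian subgroup of index $i$ has an abelian normal subgroup of index at most $i^2$.
\end{lemma}

\subsection{Graphs and Cayley graphs}
Graphs are finite, simple and connected. We write $x\sim y$ for adjacency and $d(x,y)$ for distance. A \emph{walk} may repeat vertices, and a \emph{geodesic} is a shortest walk between its endpoints. The graph $\Cay(G,\Sigma)$ has vertex set $G$ and edges $\{g,ga\}$ for $a\in\Sigma$. Left multiplication is a free action of $G$ on the vertices by graph automorphisms.

A \emph{counterexample} is a geodetic Cayley graph that is neither complete nor a cycle. Its degree is at least three, and its group is not abelian \cite[Corollary 3.9]{EPSTW}.

\subsection{Geodetic graphs}
In a geodetic graph, two vertices at distance two have a unique common neighbor. If two distinct walks of length $m$ join $x$ to $y$, then $d(x,y)<m$. We use both facts freely.

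\begin{lemma}[{\cite[Theorems 3.3 and 3.5]{Stemple}}]\label{lem:clique}
In a geodetic graph, the vertices of a $4$-cycle form a clique. Every edge lies in a unique maximal clique, and a vertex adjacent to two vertices of a maximal clique belongs to it.
\end{lemma}

\begin{lemma}\label{lem:half}
Let $K$ be a maximal clique of a counterexample and let $x\in K$. Then at least half of the neighbors of $x$ lie outside $K$.
\end{lemma}

\begin{proof}
By \cite[Lemma 4.1]{EPSTW}, which builds on \cite[Corollary 1]{GZ}, the number of maximal cliques through $x$ is at least the size of the largest one. So there are at least $|K|-1$ of them besides $K$, and each supplies a different neighbor outside $K$.
\end{proof}

\section{Structure of geodetic graphs}\label{sec:structure}

In this section $\Gamma$ is any geodetic graph.

\subsection{Equidistant edges}

\begin{lemma}[Moving along a level]\label{lem:level}
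Suppose that $x\sim x'$, $y\sim y'$ and $d(x,y)=d(x,y')=m$. If $d(x',y')\le m$, then $d(x',y)\le m$.
\end{lemma}

\begin{proof}
Otherwise $d(x',y)=m+1$ and $d(x',y')=m$. Then one geodesic from $x'$ to $y$ passes through $x$, and one has $y'$ as its penultimate vertex. The penultimate vertex of the first is at distance $m-1$ from $x$, so it is not $y'$. This contradicts uniqueness.
\end{proof}

The next lemma turns shortcuts for walks of length three into shortcuts for walks of any length.

\begin{lemma}[Propagation of shortcuts]\label{lem:walk}
Let $p_0,\dots,p_m$ be a walk in which $p_1,\dots,p_{m-2}$ are distinct. Suppose that $d(p_j,p_{j+2})=2$ and $d(p_j,p_{j+3})\le2$ whenever these are defined. Then $d(p_0,p_m)\le2$.
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume $m\ge4$. The hypotheses pass to subwalks, so the endpoints of every proper subwalk are at distance at most two. Suppose that $d(p_0,p_m)=3$. The geodesic from $p_0$ to $p_m$ then passes through both $p_1$ and $p_{m-1}$, so $p_1\sim p_{m-1}$. Put
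\[
x=p_1,\qquad q=p_{m-3},\qquad t=p_{m-2},\qquad x'=p_{m-1},\qquad w=p_m .
\]
We have $d(x,w)=d(t,w)=d(q,x')=2$, and $t$ is the only common neighbor of $q$ and $x'$. Hence $w$ is neither equal nor adjacent to $q$, and so $d(q,w)=2$. Let $s$ be the common neighbor of $q$ and $w$. Then $s\ne x'$ because $s\sim q$, and $s\ne t$ because $s\sim w$. It follows that $d(x',s)=2$.

Thus $q$ and $s$ are adjacent and both at distance two from $x'$. Since $x\sim x'$ and $d(x,q)\le2$, Lemma~\ref{lem:level} gives $d(x,s)\le2$. Equality holds, because $s\sim w$, $d(x,w)=2$, and $x'$ is the only common neighbor of $x$ and $w$. Also $d(x,q)=2$. Indeed $x\sim x'$ rules out $x=q$, while $x\sim q$ would force $x=t$, that is, $p_1=p_{m-2}$.

So all vertices of the walk $q,s,w$ are at distance two from $x$. As $p_0\sim x$ and $d(p_0,q)\le2$, two applications of Lemma~\ref{lem:level} give $d(p_0,w)\le2$, a contradiction.
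\end{proof}

\subsection{Automorphisms of order two}

An element of order two in $G$ fixes no vertex of $\Cay(G,\Sigma)$. Theorem~\ref{thm:parity} is therefore a special case of the following.

\begin{theorem}
If $\Gamma$ is regular of degree $k$ and has an automorphism $\tau$ of order two that fixes no vertex, then $k$ is odd.
\end{theorem}

\begin{proof}
For any vertex $p$, the automorphism $\tau$ reverses the geodesic from $p$ to $\tau p$. As it fixes no vertex, it exchanges the ends $x,x'$ of an edge. Let $W$ be the set of vertices strictly closer to $x$ than to $x'$, let $W'=\tau W$, and let $E$ be the set of remaining vertices. We count the edges leaving $W$.

Let $w\in W$. The geodesic from $w$ to $x'$ ends with the edge $\{x,x'\}$. Suppose that $w$ has a neighbor $y\notin W$ with $d(y,x')\le d(w,x)$. Then this geodesic starts with $w,y$. If $w\neq x$, then $x$ lies on the geodesic from $y$ to $x'$, contrary to $y\notin W$. So $w=x$ and $y=x'$. Every other edge $\{w,y\}$ leaving $W$ therefore satisfies
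\[
d(w,x)+1\le d(y,x')\le d(y,x)\le d(w,x)+1 .
\]
That is, $y\in E$, and $w$ is the first step of the geodesic from $y$ to $x$.

For $y\in E$, the first step towards $x$ lies in $W$ exactly when it differs from the first step towards $x'$. Let $E_0$ be the set of $y\in E$ for which these two steps differ. We have shown that exactly $1+|E_0|$ edges leave $W$. The set $E_0$ is $\tau$-invariant, so it has even size. Summing degrees over $W$ shows that $k|W|$ is odd.
\end{proof}

\section{Bounds on the size of generating sets}\label{sec:degree}

Throughout this section, $\Cay(G,\Sigma)$ is a counterexample of degree $k=|\Sigma|$, and $A$ is an abelian normal subgroup of index $i$. Note that $i\ge2$ and $k\ge3$. For a vertex $x$, put
\[
H(x)=\{1\}\cup\{g\in A\mid gx\sim x\}.
\]
This set is closed under inversion. It depends only on the orbit $Ax$, because $A$ is abelian. It has $\eta+1$ elements, where $\eta=|\Sigma\cap A|$, because $A$ is normal.

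The plan is to find two orbits joined by many edges. Commutativity and Lemma~\ref{lem:walk} will show that these edges span a set of small diameter. A sum of squares then forces many edges \emph{inside} each orbit, which is impossible because $\eta$ is small.

\subsection{Edges inside an orbit}

\begin{lemma}\label{lem:H}
If $\eta\ge3$, then $H(x)$ is a subgroup of $A$ and $H(x)x$ is a clique.
\end{lemma}

\begin{proof}
Let $g,h\in H(x)\setminus\{1\}$ be distinct. If $h\ne g^{-1}$, then $x,gx,ghx,hx$ is a $4$-cycle, so $gx\sim hx$. If $h=g^{-1}$, choose $f\in H(x)\setminus\{1,g,h\}$. Both $gx$ and $hx$ are adjacent to $x$ and to $fx$, so $gx\sim hx$ by Lemma~\ref{lem:clique}. Thus $H(x)x$ is a clique, which also gives $g^{-1}h\in H(x)$ for all $g,h\in H(x)$.
\end{proof}

\begin{lemma}\label{lem:U}
We have $(\eta+1)^2\le2ik$. Moreover, there are vertices $x,y$ in different $A$-orbits and a set $U\subseteq A$ such that
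\begin{enumerate}
\item $|U|\ge(k-2)/(5i)$ and $x\sim uy$ for all $u\in U$;
\item $uv^{-1}\notin H(x)\cup H(y)$ for all distinct $u,v\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$. If $\eta\le2$, then $(\eta+1)^2\le9\le2ik$, and some orbit $Ay\ne Ax$ contains at least $(k-2)/i$ neighbors $uy$ of $x$. Each $u$ violates (2) with at most four other elements. A greedy choice therefore retains at least a fifth of them, as required.

Now let $\eta\ge3$, and let $K$ be the maximal clique containing $H(x)x$. By Lemma~\ref{lem:half}, there is an orbit $Ay\ne Ax$ for which
\[
U=\{u\in A\mid uy\sim x,\ uy\notin K\}
\]
has at least $k/(2i)$ elements. This gives (1). Write $H=H(x)$ and $H'=H(y)$.

\medskip\noindent
\textit{Claim 1. The product map $U\times H\times H'\to A$ is injective.}

\smallskip
It suffices to show that $uhh'=v$, with $u,v\in U$, $h\in H$ and $h'\in H'$, implies $h=h'=1$. Suppose that $h\ne1$. If $h'=1$, then $vy=huy$ is adjacent to $hx$. If $h'\neq1$, the same adjacency follows from the $4$-cycle $x,hx,huy,vy$. In both cases $vy$ is adjacent to $x$ and $hx$, so $vy\in K$, a contradiction.

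Suppose that $h=1$ and $h'\ne1$. Then $x$ is adjacent to the vertices $uy$ and $vy$ of the clique $H'uy$, so it lies in the maximal clique $K'$ containing $H'uy$. The element $h'$ preserves $H'uy$, and hence $K'$. Thus $h'x\in K'$, which gives $h'\in H$. Now $K$ and $K'$ share the edge $\{x,h'x\}$, so $uy\in K'=K$. This contradiction proves the claim.

\medskip
Claim 1 implies (2), as well as $H\cap H'=\{1\}$. If $|U|=1$, then $k\le2i$, and so $(\eta+1)^2\le k^2\le2ik$. Assume from now on that $|U|\ge2$.

\medskip\noindent
\textit{Claim 2. We have $d(x,uhh'y)\le2$ for all $u\in U$, $h\in H$ and $h'\in H'$.}

\smallskip
This is clear if $h=1$ or $h'=1$, so assume that both are nontrivial. Then $h'$, $hh'$ and $h^{-1}h'$ lie outside $H$. The walks $x,vy,h'vy,h'x$ for $v\in U$ are distinct, so $d(x,h'x)=2$. Let $z$ be the common neighbor of $x$ and $h'x$. We have $z\ne hx$, since $h^{-1}h'\notin H$. The walks
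\[
x,\ z,\ h'x,\ hh'x\qquad\text{and}\qquad x,\ hx,\ hz,\ hh'x
\]
are therefore distinct, and $d(x,hh'x)=2$. So the adjacent vertices $x$ and $h^{-1}x$ are both at distance two from $h'x$. The neighbor $uh'y$ of $h'x$ is within distance two of $x$. By Lemma~\ref{lem:level} it is within distance two of $h^{-1}x$, and translating by $h$ proves the claim.

\medskip
At most $k^2$ vertices are at distance one or two from $x$. The claims give $|U|(\eta+1)^2\le k^2$, and hence $(\eta+1)^2\le2ik$.
\end{proof}

\subsection{Edges between two orbits}

Fix $x$, $y$ and $U$ as in Lemma~\ref{lem:U}. Replacing $y$ by $u_0y$ and $U$ by $Uu_0^{-1}$ for some $u_0\in U$, we may assume that $1\in U$. Let $B=\langle U\rangle$.

\begin{lemma}\label{lem:cover}
If $|U|\ge4$, then every vertex of $By$ is within distance two of $x$.
\end{lemma}

\begin{proof}
For $g\in B$ and $u\in U$, give the edge $\{gx,guy\}$ the \emph{label} $u$. The labelled edges form a connected bipartite graph $\Delta$ on $Bx\cup By$, in which each vertex meets one edge of each label. Call a walk in $\Delta$ \emph{reduced} if consecutive labels differ. All distances below are measured in $\Cay(G,\Sigma)$.

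By Lemma~\ref{lem:U}(2), the endpoints of a reduced walk of length two are at distance two. We claim that the endpoints of a reduced walk of length three are at distance at most two. After reversing and translating, such a walk starts at $x$. If its labels are $u,v,w$, it ends at $uv^{-1}wy$.

If $u\ne w$, the walk with labels $w,v,u$ is a different walk with the same endpoints, and the claim follows. If $u=w$, choose $r,s\in U$ so that $u,v,r,s$ are distinct. The walk $p_0,\dots,p_7$ from $x$ with labels
\[
u,\ r,\ s,\ v,\ u,\ s,\ r
\]
ends at $ur^{-1}sv^{-1}us^{-1}ry=uv^{-1}uy$. Any three consecutive labels are distinct, so by the first case it satisfies the distance hypotheses of Lemma~\ref{lem:walk}. The only possible coincidence among $p_1,\dots,p_5$ is $p_1=p_5$. That would make $p_2$ and $p_4$ distinct common neighbors of $p_1$ and $p_3$, which is impossible. So Lemma~\ref{lem:walk} applies and proves the claim.

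Finally, a shortest walk in $\Delta$ from $x$ to a vertex of $By$ is reduced and has distinct vertices. Apply Lemma~\ref{lem:walk} to it.
\end{proof}

\begin{proposition}\label{prop:degree}
We have $k\le256\,i^4$.
\end{proposition}

\begin{proof}
If $|U|\le3$, then $k\le15i+2$, so assume that $|U|\ge4$. For each $B$-orbit $O$ of vertices, let $\alpha_O$ and $\beta_O$ be the numbers of neighbors in $O$ of $x$ and of $y$, respectively. All $B$-orbits have size $|B|$. Counting edges in two ways shows that each vertex of $O$ has $\alpha_O$ neighbors in $Bx$ and $\beta_O$ neighbors in $By$.

Consequently $\sum_O\alpha_O\beta_O$ counts the walks of length two from $x$ to $By$. By Lemma~\ref{lem:cover}, such a walk reaches every vertex of $By$ that is not adjacent to $x$. Hence
\[
\sum_O\alpha_O\beta_O\ge|B|-k .
\]

Similarly $\sum_O\alpha_O^2$ counts the walks of length two from $x$ to $Bx$. There are $k$ that return to $x$, and at most $|B|$ that end at distance two from $x$. Each remaining walk ends at one of at most $\eta$ neighbors of $x$ in $Bx$, and lies in the maximal clique containing $x$ and that neighbor. A clique meets each $A$-orbit in at most $\eta+1$ vertices, so it has size at most $i(\eta+1)$. By Lemma~\ref{lem:U}, there are at most $i\eta(\eta+1)\le2i^2k$ remaining walks. The same count applies to $y$, so
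\[
\sum_O\alpha_O^2\le|B|+k+2i^2k\qquad\text{and}\qquad\sum_O\beta_O^2\le|B|+k+2i^2k .
\]

The terms $|B|$ cancel when we combine the three estimates:
\[
\sum_O(\alpha_O-\beta_O)^2\le4k+4i^2k\le5i^2k .
\]
For $O=Bx$ we have $\beta_O\ge|U|$ and $\alpha_O\le\eta$. For $O=By$ the roles are exchanged. These two terms alone give
\[
|U|\le\eta+i\sqrt{5k/2}\le\sqrt{2ik}+i\sqrt{5k/2}\le3i\sqrt k .
\]
By Lemma~\ref{lem:U}(1), $k-2\le15i^2\sqrt k$, and so $\sqrt k\le16i^2$.
\end{proof}

\section{Bounds on the diameter and the order}\label{sec:diameter}

Let $\Cay(G,\Sigma)$ again be a counterexample, of degree $k$ and diameter $D$. We show that a geodesic which keeps returning to a coset of an abelian subgroup is periodic, and that it cannot run through many periods.

\subsection{Periodic geodesics}

\begin{lemma}[Returns to a coset]\label{lem:return}
Let $A\le G$ be abelian, not necessarily normal. Suppose that a geodesic visits the coset $Ag$ at least twice, and let $v_1,\dots,v_t$ be the words read between consecutive visits. Then the $v_j$ have a common primitive root.
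\end{lemma}

\begin{proof}
Each $v_j$ represents an element of the abelian group $g^{-1}Ag$. So the geodesic word $v_jv_{j+1}$ has the same value and length as $v_{j+1}v_j$. The two words are therefore identical, and Lemma~\ref{lem:LS} applies.
\end{proof}

\begin{lemma}[Short elements of a centralizer]\label{lem:power}
Let $v$ be a nonempty word with primitive root $\rho$, and suppose that $v^t$ is geodesic. If $h\in G$ commutes with $v$ and $2\ell(h)<t$, then $\geod(h)\equiv\rho^f$ for some $f\in\mathbb Z$.
\end{lemma}

\begin{proof}
Write $v\equiv\rho^r$ and $w_j\equiv\geod(hv^j)$. The words $vw_j$ and $w_jv$ both represent $hv^{j+1}$. If they are distinct for every $0\le j<t$, then $|w_{j+1}|\le|w_j|+|v|-1$ for these $j$. This gives
\[
t|v|-\ell(h)\le|w_t|\le\ell(h)+t|v|-t,
\]
contrary to $2\ell(h)<t$.

By Lemma~\ref{lem:LS}, it follows that $w_j\equiv\rho^e$ for some $j<t$ and $e\ge0$. Then $h=\rho^f$ with $f=e-jr\ge-tr$. Moreover $f|\rho|=|w_j|-j|v|\le\ell(h)<t$. So $\rho^f$ or its formal inverse is a prefix of $v^t$, and $\rho^f$ is geodesic.
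\end{proof}

\begin{proposition}\label{prop:period}
Let $A$ be an abelian normal subgroup of $G$, and let $v$ be a nonempty word representing an element of $A$. If $v^t$ is geodesic, then $t\le2|v|+6$.
\end{proposition}

\begin{proof}
Suppose that $t\ge2|v|+7$, so that $t\ge9$. Let $\rho$ be the primitive root of $v$.

Let $b\in\Sigma$ and $h=b^{-1}vb$. Then $h\in A$ and $\ell(h)\le|v|+2$, so $\geod(h)\equiv\rho^f$ for some $f$ by Lemma~\ref{lem:power}. The word $\rho^{3f}$ has length at most $9|v|$, so it is geodesic, and $\ell(h^3)=3\ell(h)$. But $h^3=b^{-1}v^3b$, so $\ell(h^3)$ differs from $3|v|$ by at most two. Hence $\ell(h)=|v|$ and $h=v^{\pm1}$. Thus every generator centralizes or inverts $v$.

Let $C$ be the centralizer of $v$. By Lemma~\ref{lem:power}, the geodesic of any $h\in C$ with $\ell(h)\le3$ is a power of $\rho$.

\medskip\noindent
\textit{Case 1: no generator lies in $C$.}
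For distinct $b,c\in\Sigma$, the element $b^{-1}c$ is a nontrivial element of $C$, and is not a generator. So the two-letter word $b^{-1}c$ is geodesic and is a power of $\rho$. There are $k(k-1)\ge6$ such words, but at most two powers of $\rho$ have length two.

\medskip\noindent
\textit{Case 2: some generator lies in $C$.}
Then $\rho$ is a single letter $a$, say $v\equiv a^r$, and $\Sigma\cap C=\{a,a^{-1}\}$. Note that $a^2$ is geodesic. As $k\ge3$, some generator $b\ne a^{\pm1}$ inverts $v$. The element $b^{-1}ab$ lies in $C$, so it equals $a^f$ with $|f|\le3$. The geodesic words $a^{fr}$ and $a^{-r}$ both represent $b^{-1}vb$, so $f=-1$.

Now $1,a,ab,b$ and $1,a^{-1},a^{-1}b,b$ are $4$-cycles. By Lemma~\ref{lem:clique}, $b$ is adjacent to $a$ and to $a^{-1}$. These two vertices are at distance two and have the distinct common neighbors $1$ and $b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
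The bound on $|\Sigma|$ is Proposition~\ref{prop:degree}. For the diameter, recall that $i\ge2$, so we may assume $D\ge8i$. A geodesic of length $D$ visits some coset of $A$ exactly $t+1\ge(D+1)/i$ times. In particular $t\ge7D/(8i)$.

Let $v$ be a shortest word read between consecutive visits. It represents an element of $A$, and $|v|\le D/t\le8i/7$. By Lemma~\ref{lem:return}, $v^t$ is a factor of our geodesic. Proposition~\ref{prop:period} gives $t\le16i/7+6$, and so
\[
D<i(t+1)\le\tfrac{16}{7}i^2+7i<6i^2 .\qedhere
\]
\end{proof}

\subsection{Counting geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Suppose that $\Cay(G,\Sigma)$ is a counterexample and that $A\le G$ is abelian of index $i$. Then $i\ge2$. By Lemma~\ref{lem:CD} and Theorem~\ref{thm:bounds}, we have $k\le2^8i^8$ and $D<6i^4$.

Consider a geodesic starting at $1$, and a coset $Ag$. By Lemma~\ref{lem:return}, the geodesic leaves $Ag$ by the same letter at every visit other than the last. For each of the $i$ cosets, record
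\begin{itemize}
\item the number of visits;
\item the letter used at the visits other than the last;
\item the letter used at the last visit, or a stop symbol if the geodesic ends there.
\end{itemize}
Entries that do not apply are filled in arbitrarily. The geodesic can be retraced step by step from these records, since at each step we know the current coset and how often it has been visited. Every element of $G$ is the endpoint of such a geodesic. Therefore
\[
|G|\le\bigl((D+2)\,k\,(k+1)\bigr)^i\le\bigl(2^3i^4\cdot2^8i^8\cdot2^9i^8\bigr)^i\le i^{40i}.\qedhere
\]
\end{proof}

\section{Groups of typical order}\label{sec:orders}

Only this section uses the classification of finite simple groups. We need the consequence that the number of integers up to $T$ that are orders of non-abelian simple groups is $O(\sqrt T)$.

\begin{proposition}\label{prop:typical}
For all but $O(X\log\log\log X/\log\log X)$ integers $n\le X$, every group of order $n$ has a cyclic normal subgroup of index at most $\sqrt{\log X}$.
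\end{proposition}

\begin{proof}
Let $X$ be large and put $Y=(\log\log X)^2$. Let $s(n)$ be the largest divisor of $n$ whose prime factors are all at most $Y$. We discard the integers $n\le X$ of four kinds. Here $p$ and $q$ denote primes.
\begin{enumerate}
\item Those with $s(n)>\sqrt{\log X}$. Since
$\sum_{n\le X}\log s(n)\le X\sum_{p\le Y}\frac{\log p}{p-1}=O(X\log Y)$,
there are $O(X\log Y/\log\log X)$ of them.
\item Those divisible by some $q^j>Y$ with $j\ge2$. There are $O(X/\sqrt Y)$ of them.
\item Those divisible by some $pq$ with $p>Y$ and $q\equiv1\pmod p$. By the Brun--Titchmarsh inequality, the sum of $1/q$ over such $q\le X$ is $O(\log\log X/p)$, uniformly in $p$. Summing over $p$ gives $O(X\log\log X/Y)$ integers.
\item Those divisible by the order of a non-abelian simple group of order greater than $Y$. There are $O(X/\sqrt Y)$ of them.
\end{enumerate}
The total is within the stated bound.

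Let $G$ have one of the remaining orders $n$, and let $p>Y$ divide $n$. By (2), $p^2\nmid n$. Let $g\in G$ have order $p$. We show that $g$ centralizes the generalized Fitting subgroup $F^*(G)$, which is generated by the subgroups $O_q(G)$ and the components of $G$.

The subgroup $O_p(G)$ is trivial or equal to $\langle g\rangle$, so $g$ centralizes it. Suppose that $g$ acts nontrivially on $O_q(G)$ for some $q\ne p$. The automorphism group of a group of order $q^a$ has order dividing a power of $q$ times $\prod_{j\le a}(q^j-1)$. So $p\mid q^j-1$ for some $q^j\mid n$, which is excluded by (2) and (3).

By (4), the simple quotient of each component has order at most $Y$. The product of these orders therefore divides $s(n)$, and by (1) there are fewer than $Y$ components. As $p>Y$, the element $g$ normalizes each component and acts trivially on its simple quotient. Since components are perfect, $g$ centralizes them.

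The centralizer of $F^*(G)$ lies in the Fitting subgroup \cite[Theorem 9.8]{Isaacs}. Hence $\langle g\rangle=O_p(G)$ is normal. The product of these subgroups, over all primes $p>Y$ dividing $n$, is a cyclic normal subgroup of index $s(n)\le\sqrt{\log X}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Suppose that $n\le X$ is the order of a counterexample and is not among the exceptions in Proposition~\ref{prop:typical}. Theorem~\ref{thm:index}, with $i\le\sqrt{\log X}$, gives
\[
n\le\exp\bigl(20\sqrt{\log X}\,\log\log X\bigr)\le\sqrt X
\]
for large $X$. These values of $n$ are absorbed in the error term.
\end{proof}

\section{Discussion}\label{sec:discussion}

Conjecture~\ref{conj} remains open. Theorem~\ref{thm:density} concerns almost all orders, and says nothing about sparse sets of orders such as prime powers, which carry very many groups. By Theorem~\ref{thm:index}, every abelian subgroup of a group $G$ that violates the conjecture has index at least a constant times $\log|G|/\log\log|G|$. By Theorem~\ref{thm:parity} and the Feit--Thompson theorem, a counterexample of even degree must come from a solvable group of odd order. For groups of even order, only odd degrees are left.

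Both bounds in Theorem~\ref{thm:bounds} are polynomial in $i$, and the exponential loss in Theorem~\ref{thm:index} comes entirely from counting geodesics. We do not know whether $i^{40i}$ can be replaced by a fixed power of $i$. Such a bound would settle the conjecture for the groups $C_p\rtimes C_m$ with $m$ up to a small power of $p$, whereas our results require $m$ to be less than about $\log p/\log\log p$.

\end{document}
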